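\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}
\begin{document}
\title[Rational connectedness and extremal discs]{Rational connectedness and maps of order less than two: a proof by extremal discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short analytic proof of the theorem of Campana and Winkelmann that a compact K\"ahler manifold dominated by a meromorphic map of order less than two is rationally connected, using neither duality of cones nor reduction to positive characteristic.
\end{abstract}
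\maketitle

\section{Introduction/Summary}

This note simplifies the proof of the following theorem of Campana and Winkelmann \cite{CW}.

\begin{theorem}\label{main}
If a connected compact K\"ahler manifold $X$ admits a non-degenerate meromorphic map $f:\C^m\dashrightarrow X$ of order $\rho_f<2$, then $X$ is projective and rationally connected.
\end{theorem}

Noguchi and Winkelmann \cite{NW} had shown that such a manifold carries no symmetric holomorphic tensors, and had settled the case of surfaces.

The proof in \cite{CW} combines a mean value argument with a criterion quoted from \cite{CDP}. The difficulty lies in that criterion, which has to produce rational curves. After passing to the rational quotient, it rests on the theorem that a non-uniruled manifold has pseudoeffective canonical bundle. For projective manifolds this was deduced in \cite{BDPP} from the duality of the pseudoeffective and movable cones, together with the theorem of Miyaoka and Mori \cite{MM}, proved in positive characteristic. The K\"ahler case is due to Ou \cite{Ou}. We use none of these results on uniruledness. We prove what is needed by maximizing one functional on holomorphic discs.

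The use of discs comes from recent work. Du, Guo and Xie \cite{DGX} constructed rational curves on Fano manifolds analytically. The preprint \cite{OAI}, on hyperbolic manifolds, compares an extremal disc with its dilates, varies it along a frame which is unitary on the boundary, and concludes with the Poletsky--Rosay theorem. We follow that outline. The closest work is that of Li, Sun, Wang and Zhou \cite{LSWZ}, who obtain Ou's theorem by discs. They add the Green energy of the area measure to their functional to prevent bubbling, and their Theorem~1.1 implies our Theorem~\ref{disc}.

Both \cite{OAI} and \cite{LSWZ} penalize the area. Its second variation involves derivatives of the variation field. Accordingly, they prove Sobolev regularity for the extremal disc, construct an exactly unitary boundary frame of Sobolev class, and establish a trace formula at that regularity.

Our contribution is that \emph{the area term can be left out}. The Green energy alone bounds the area of an extremal disc (Lemma~\ref{dilate}), and its second variation involves the variation field only through its maximum on the boundary (Lemma~\ref{levi}). The three steps just listed then disappear: a single continuous field, supplied by the Fej\'er--Riesz theorem, is enough. We give up the sharp degree bound of \cite{LSWZ}, which Theorem~\ref{main} does not need.

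From the original proof we keep the mean value argument (Section~2) and the standard reduction to a non-uniruled quotient, which uses \cite{GHS} (Section~3). Sections~4--7 replace the results on uniruledness.

\section{Order and plurisubharmonic weights}

Let $(X,\omega_X)$ be a connected compact K\"ahler manifold. A meromorphic map $f:\C^m\dashrightarrow X$ is \emph{non-degenerate} if it is a holomorphic submersion near some point. Up to a constant factor in $T_f$, its characteristic function and its order are
\[
T_f(r)=\int_1^r\frac{dt}{t^{2m-1}}\int_{\|z\|<t}\|df\|^2\,dV,
\qquad
\rho_f=\limsup_{r\to\infty}\frac{\log T_f(r)}{\log r}.
\]

By a \emph{weight} on a holomorphic vector bundle we mean a plurisubharmonic (psh) function $\Theta\not\equiv-\infty$ on the total space such that $\Theta(t\xi)=\Theta(\xi)+\log|t|^2$ for $t\in\C$. Recall that psh functions extend uniquely across analytic sets of codimension at least two.

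\begin{lemma}[after \cite{NW}, \cite{CW}]\label{growth}
If $\Lambda^pT_X$ has a weight for some $1\le p\le\dim X$, then $\rho_f\ge2$ for every non-degenerate $f$.
\end{lemma}

\begin{proof}
A weight $\Theta$ is bounded above on the unit sphere bundle, so $\Theta(\xi)\le C+\log|\xi|^2$. The image of $\Lambda^pdf$ contains an open set. Hence there is a constant $\xi_0\in\Lambda^p\C^m$ for which $\psi(z)=\Theta(\Lambda^pdf_z(\xi_0))$ is not identically $-\infty$. This function is psh off the indeterminacy set, and so extends to $\C^m$.

The mean of the psh function $e^{\psi/p}$ over $\|z\|<t$ is positive and non-decreasing in $t$. Since $e^{\psi/p}\le C'\|df\|^2$ almost everywhere, we get $T_f(r)\ge c(r^2-1)$ for $r\ge1$, with $c>0$.
\end{proof}

\section{Rational connectedness}

A projective manifold is \emph{rationally connected} if any two of its points lie on a rational curve. We need one fact about this notion.

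\begin{fact}\label{quotient}
If a projective manifold $X$ is not rationally connected, there is a dominant rational map $q:X\dashrightarrow Y$ to a projective manifold of positive dimension, some point of which lies on no rational curve.
\end{fact}

Here $q$ is the rational quotient of \cite{C}, \cite{KMM}. Its base is not uniruled by \cite[Corollary~1.4]{GHS}, so any very general point of $Y$ will do.

\section{Holomorphic discs}

In Sections 4--7, $(Y,\omega)$ is a connected compact K\"ahler manifold of dimension $p\ge1$, and $y\in Y$ is a point \emph{lying on no rational curve}.

For a real $(1,1)$-form $\beta=i\sum\beta_{jk}dx_j\wedge d\bar x_k$ we write $\beta(v)=\sum\beta_{jk}v_j\bar v_k$, and $|v|^2=\omega(v)$. Let $\Ric=-i\partial\bar\partial\log\det(\omega_{jk})$, and fix $\kappa>0$ with $-\kappa\omega\le\Ric\le\kappa\omega$.

Integrals over the unit disc $\D$ and its subsets are taken against Lebesgue measure divided by $\pi$. With $M_r$ denoting the mean over $|z|=r$, Jensen's formula reads
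\begin{equation}\label{jensen}
M_r\psi-\psi(0)=\int_\D\log^+\frac{r^2}{|z|^2}\;\psi_{z\bar z}.
\end{equation}

A \emph{disc} is a holomorphic map $g:\D\to Y$ with $g(0)=y$ and finite area $A(g)=\int_\D|g'|^2$. Its \emph{dilates} are $g_r(z)=g(rz)$, for $0\le r\le1$. Put
\[
T(g)=\int_\D\log\frac1{|z|^2}\;|g'|^2,\qquad
R(g)=\int_\D\log\frac1{|z|^2}\;\Ric(g').
\]
For $0<r<1$ let $\ell_r=\log(1/r^2)$ and
\[
E_r(g):=T(g)-T(g_r)=2\int_r^1A(g_s)\,\frac{ds}s.
\]
This formula and its analogue for $R$ give
\begin{equation}\label{E}
\begin{gathered}
\ell_rA(g_r)\le E_r(g)\le\ell_rA(g),\qquad E_r(g_{1/2})\le E_r(g),\\
R(g)-R(g_r)\le\kappa E_r(g).
\end{gathered}
\end{equation}

We use four general facts.

\begin{fact}[mean value inequality, {\cite[Lemma~4.3.1]{MS}}]\label{mean}
There are $\hbar,C>0$ such that, if $g$ maps $B=\{|z-a|<s\}$ holomorphically to $Y$ and $\int_B|g'|^2<\hbar$, then $|g'(a)|^2\le Cs^{-2}\int_B|g'|^2$.
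\end{fact}

\begin{fact}[Gromov compactness, \cite{Gr}, \cite{IS}]\label{gromov}
A sequence of discs of bounded area has a subsequence converging uniformly near $0$. Consequently $T$ is bounded on any set of discs on which $A$ is bounded.
\end{fact}

Indeed, the only obstruction to convergence is a connected tree of rational curves bubbling off at $0$, and it would pass through $y$; see also \cite[\S2]{LSWZ}. Uniform convergence near $0$ bounds $|g'|$ on some $\{|z|<s\}$, and the rest of $\D$ contributes at most $\ell_sA(g)$ to $T(g)$. The hypothesis on $y$ enters only through this fact.

\begin{fact}[{\cite[Theorem~1.2]{F}}]\label{chart}
Let $g:\overline\D\to Y$ be continuous, and holomorphic on $\D$. Then $g(z)=\Phi(z,\gamma(z))$, where $\gamma:\overline\D\to\C^p$ is continuous, and holomorphic on $\D$, and $\Phi(z,\zeta)$ is a holomorphic map to $Y$ defined near the graph of $\gamma$, with $\partial_\zeta\Phi$ invertible.
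\end{fact}

\begin{fact}[Fej\'er--Riesz theorem for matrices, \cite{Rb}]\label{FR}
A matrix trigonometric polynomial which is positive definite on $\partial\D$ equals $P^*P$ there, for a matrix polynomial $P$ invertible at each point of $\overline\D$.
\end{fact}

\section{The Green energy}

The Green function of $\D$ is
\begin{equation}\label{green}
G(z,a)=\log\left|\frac{1-\bar az}{z-a}\right|^2
=\log\left(1+\frac{(1-|z|^2)(1-|a|^2)}{|z-a|^2}\right).
\end{equation}
The \emph{Green energy} of a disc $g$ is
\[
I(g)=\iint_{\D^2}G(z,a)\mu(z)\mu(a),\qquad\text{where }\mu=|g'|^2.
\]
To obtain $I(g_r)$ one replaces $G$ by the kernel $G_r$ which equals $G(z/r,a/r)$ on $(r\D)^2$ and $0$ elsewhere. We have $0\le G_r\le G$. So if $I(g)<\infty$, then $I(g_r)$ is continuous in $r\in[0,1]$ by dominated convergence, as are $T(g_r)$ and $R(g_r)$.

\begin{lemma}\label{dilate}
If $I(g)<\infty$ and $0<r<1$, then
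\[
I(g)-I(g_r)\ \ge\ \ell_rA(g_r)^2+\iint_{\D^2\setminus(r\D)^2}G(z,a)\mu(z)\mu(a).
\]
\end{lemma}

\begin{proof}
On $(r\D)^2$ we have
\[
G-G_r=\ell_r+2\,\mathrm{Re}\sum_{k\ge1}\frac{r^{-2k}-1}k\,(z\bar a)^k.
\]
The integral of $(z\bar a)^k\mu(z)\mu(a)$ over $(s\D)^2$ is $|\int_{s\D}z^k\mu|^2\ge0$. Integrate term by term for $s<r$, and let $s\to r$.
\end{proof}

\begin{lemma}\label{levi}
Let $g^w=\Gamma(\cdot,w)$ be discs, where $\Gamma$ is holomorphic near $\overline\D\times U$ and $U\subset\C$ is open. Put $v=\partial_w\Gamma$. Then
\begin{gather*}
T(g^w)_{w\bar w}=M_1|v|^2,\qquad R(g^w)_{w\bar w}=M_1\Ric(v),\\
I(g^w)_{w\bar w}\le2A(g^w)\max_{|z|=1}|v|^2.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\mu=|\partial_z\Gamma|^2$ and $h=\langle v,\partial_z\Gamma\rangle$. If $\varphi$ is a local potential of $\Gamma^*\omega$, then $\mu=\varphi_{z\bar z}$, $h=\varphi_{w\bar z}$ and $|v|^2=\varphi_{w\bar w}$. Hence
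\[
\mu_w=h_z,\qquad\mu_{w\bar w}=(|v|^2)_{z\bar z}.
\]
As $v(0,w)=0$, the formula for $T$ follows from \eqref{jensen}. The same argument applies to the closed form $\Ric$.

Write $\cG\psi(a)=\int_\D G(\cdot,a)\psi$, so that $(\cG\psi)_{z\bar z}=-\psi$ and $\cG\psi=0$ on $\partial\D$. With $b=\cG(h_z)$ we have
\[
\tfrac12I(g^w)_{w\bar w}=\int_\D\mu\,\cG\big((|v|^2)_{z\bar z}\big)+\int_\D h_z\bar b.
\]
The function $\cG((|v|^2)_{z\bar z})+|v|^2$ is harmonic, with boundary values $|v|^2$. So the first integral is at most
\[
A(g^w)\max_{|z|=1}|v|^2-\int_\D\mu|v|^2.
\]
Since $h_z=-b_{z\bar z}$, integration by parts shows that the second integral equals both $\int|b_{\bar z}|^2$ and $-\int h\,\overline{b_{\bar z}}$. By the Cauchy--Schwarz inequality it is at most $\int|h|^2\le\int\mu|v|^2$. Add the two bounds.
\end{proof}

\section{Extremal discs}

\begin{theorem}\label{disc}
For each $\eps>0$ there is a constant $C_\eps$ such that
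\[
R(g)\le2\eps T(g)+C_\eps
\]
for all discs $g$ which are holomorphic near $\overline\D$.
\end{theorem}

\begin{proof}
For $\eta>0$ consider, on the discs of finite Green energy, the functional
\[
\Psi(g)=R(g)-2\eps T(g)+\eps T(g_{1/2})-\eta I(g).
\]
It suffices to bound $\Psi$ above independently of $\eta$, and then to let $\eta\to0$. Note that
\begin{equation}\label{upper}
\Psi\le\kappa T-\eta I.
\end{equation}

\smallskip\noindent
\emph{Step 1: $\Psi$ attains its maximum.}
Call $g$ \emph{reduced} if $\Psi(g)\ge\Psi(g_r)$ for all $r\in[0,1]$. Replacing a disc by its best dilate makes it reduced without decreasing $\Psi$. For reduced $g$ and $0<r<1$, \eqref{E} gives
\begin{equation}\label{key}
\eps E_r(g)+\eta\big(I(g)-I(g_r)\big)\le R(g)-R(g_r)\le\kappa\ell_rA(g).
\end{equation}
By Lemma~\ref{dilate}, $\eta A(g_r)^2\le\kappa A(g)$. Letting $r\to1$, we find
\begin{equation}\label{area}
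\eta A(g)\le\kappa.
\end{equation}
So, for fixed $\eta$, Fact~\ref{gromov} bounds $T$ on reduced discs. These satisfy $\Psi(g)\ge\Psi(g_0)=0$, so \eqref{upper} bounds $\Psi$ and $I$ on them as well.

Take a maximizing sequence of reduced discs. As $I$ is bounded and $G$ tends to $+\infty$ along the diagonal, every point of $\D$ has a neighbourhood on which all these discs have area less than $\hbar$. By Fact~\ref{mean} a subsequence converges locally uniformly, together with its derivatives, to a map $g$. Fatou's lemma shows that $A$ and $I$ do not increase in the limit. The other terms of $\Psi$ converge, because the areas are bounded and $\log|z|$ tends to $0$ at $\partial\D$. Thus $g$ maximizes $\Psi$. In particular it is reduced.

\smallskip\noindent
\emph{Step 2: $g$ extends continuously to $\overline\D$.}
Let $|a|=1-2s$ with $s>0$ small, let $B=\{|z-a|<s\}$, and let $r=1-3s$. Then $B$ is disjoint from $r\D$, and $G\ge\log\frac54$ on $B^2$ by \eqref{green}. Lemma~\ref{dilate} and \eqref{key} give
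\[
\log\tfrac54\cdot\Big(\int_B|g'|^2\Big)^2\le I(g)-I(g_r)=O(s).
\]
By Fact~\ref{mean}, $|g'(a)|=O\big((1-|a|)^{-3/4}\big)$. This bound is integrable along radii, so $g_r$ converges uniformly on $\overline\D$ as $r\to1$.

\smallskip\noindent
\emph{Step 3: a variation of $g$.}
Put $d=R(g)-R(g_{1/2})$, and write $g=\Phi(z,\gamma)$ as in Fact~\ref{chart}. Let $H(z)$ be the Gram matrix of the frame $\partial_\zeta\Phi(z,\gamma(z))$. Approximating $\frac32H$ uniformly on $\partial\D$ by Hermitian trigonometric polynomials, we obtain from Fact~\ref{FR} a matrix polynomial $P$, invertible on $\overline\D$, with $H\le P^*P\le2H$ on $\partial\D$. The frame
\[
(e_1,\dots,e_p)=\partial_\zeta\Phi(z,\gamma(z))\,P(z)^{-1}
\]
is holomorphic on $\D$ and continuous on $\overline\D$. On $\partial\D$ its Gram matrix lies between $\frac12\mathrm{Id}$ and $\mathrm{Id}$.

The function $\psi=\log|e_1\wedge\dots\wedge e_p|^2$ satisfies $\psi_{z\bar z}=-\Ric(g')$. By Hadamard's inequality and \eqref{jensen},
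\[
\sum_jM_{1/2}\log|e_j|^2\ge M_{1/2}\psi=M_1\psi+d\ge d-p\log2.
\]
Since $t\ge\log(2t)$ for $t>0$, some index $j$ has $M_{1/2}|e_j|^2\ge d/p$. Let $c(z)$ be the $j$-th column of $P(z)^{-1}$. For small $w$ set
\[
g^w(z)=\Phi\big(z,\gamma(z)+wz\,c(z)\big),\qquad v=\partial_wg^w.
\]
Then $g^0=g$ and $g^w(0)=y$, and $v$ is continuous in $(z,w)$ up to $|z|=1$. At $w=0$ we have $v=ze_j$, so that
\begin{equation}\label{field}
\max_{|z|=1}|v|^2\le1,\qquad M_{1/2}|v|^2\ge\frac d{4p}\qquad(w=0).
\end{equation}
The chain rule bounds $|\gamma'|^2$, and hence $|(g^w)'|^2$, by a constant times $1+|g'|^2$. This density has finite Green energy, since $\cG1\le1$. So $g^w$ is a disc of finite Green energy. By dominated convergence, $A(g^w)$ is continuous in $w$, and $\Psi(g^w_r)\to\Psi(g^w)$ uniformly in $w$ as $r\to1$.

\smallskip\noindent
\emph{Step 4: the bound.}
For $r<1$, Lemma~\ref{levi} applies to $g^w_r$ and $g^w_{r/2}$, and yields
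\[
\Psi(g^w_r)_{w\bar w}\ge\eps M_{r/2}|v|^2-\big(\kappa+2\eps+2\eta A(g^w)\big)\max_{|z|=r}|v|^2.
\]
The right side is continuous at $(r,w)=(1,0)$. Suppose that it is positive there. Then, for some $\delta>0$, the function $\Psi(g^w)-\delta|w|^2$ is a uniform limit of subharmonic functions near $w=0$. Its sub-mean value inequality contradicts the maximality of $g$.

So the right side is at most $0$ at $(1,0)$. By \eqref{area} and \eqref{field},
\[
d\le4p(3\kappa+2\eps)/\eps,
\]
and this bound does not involve $\eta$. Now \eqref{key} gives $E_{1/2}(g)\le d/\eps$. This bounds $A(g_{1/2})$ by \eqref{E}, and hence $T(g_{1/2})$ by Fact~\ref{gromov}. Therefore
\[
\max\Psi\le\kappa T(g)=\kappa\big(T(g_{1/2})+E_{1/2}(g)\big)
\]
is bounded independently of $\eta$.
\end{proof}

\section{Pseudoeffectivity of the canonical bundle}

We pass from discs to psh functions by the theorem of Poletsky \cite{P} and Rosay \cite{Ro}, applied to a punctured line bundle as in \cite{OAI}.

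\begin{fact}\label{PR}
Let $u$ be a continuous real function on a connected complex manifold $W$. Let $\hat u(\xi)$ be the infimum of $M_1(u\circ\sigma)$ over all maps $\sigma$ to $W$ which are holomorphic near $\overline\D$ and satisfy $\sigma(0)=\xi$. Then $\hat u$ is psh or identically $-\infty$.
\end{fact}

\begin{proposition}\label{psef}
If a projective manifold $Y$ of dimension $p\ge1$ has a point $y$ lying on no rational curve, then $\Lambda^pT_Y$ has a weight. In other words, $K_Y$ is pseudoeffective.
\end{proposition}

\begin{proof}
Take for $\omega$ the curvature form of a positive Hermitian line bundle $L$. For $k\ge1$ let $\pi:W\to Y$ be the complement of the zero section in $(\Lambda^pT_Y)^{\otimes k}\otimes L^{-1}$. The function $u(\xi)=\frac1k\log|\xi|^2$ satisfies $i\partial\bar\partial u=\pi^*(\omega/k-\Ric)$.

If $\sigma(0)$ lies over $y$ and $g=\pi\circ\sigma$, then \eqref{jensen} gives
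\[
M_1(u\circ\sigma)=u(\sigma(0))+T(g)/k-R(g).
\]
By Theorem~\ref{disc} with $2\eps=1/k$, the envelope $\hat u$ is finite over $y$. It is therefore psh. The difference $\hat u-u$ is invariant under $\C^*$, so it descends to a quasi-psh function $\varphi_k$ on $Y$ with $i\partial\bar\partial\varphi_k\ge\Ric-\omega/k$.

By the usual compactness of normalized quasi-psh functions, a subsequence of $\varphi_k-\sup\varphi_k$ converges in $L^1$ to a quasi-psh function $\varphi$ with $i\partial\bar\partial\varphi\ge\Ric$. Then $\varphi+\log|\cdot|^2$ is a weight on $\Lambda^pT_Y$.
\end{proof}

\section{The result}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{growth}, no bundle $\Lambda^pT_X$ with $1\le p\le\dim X$ has a weight.

A non-zero holomorphic $2$-form $\tau$ would give the weight $\log|\tau(\xi)|^2$ on $\Lambda^2T_X$. So $h^{2,0}(X)=0$, and $X$ is projective by Kodaira's embedding theorem.

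Suppose that $X$ is not rationally connected. Take $q:X\dashrightarrow Y$ as in Fact~\ref{quotient}, and let $p=\dim Y$. Proposition~\ref{psef} provides a weight $\Theta$ on $\Lambda^pT_Y$. Since $q$ is generically a submersion, $\Theta\circ\Lambda^pdq$ is a weight on $\Lambda^pT_X$ over the set where $q$ is holomorphic. The complement of this set has codimension at least two, so the function extends to a weight over all of $X$. This is a contradiction.
\end{proof}

\section{Non-K\"ahler manifolds}

The K\"ahler hypothesis on $X$ was used to pass from $h^{2,0}(X)=0$ to projectivity. Lemma~\ref{growth} holds for any Hermitian metric. Theorem~\ref{main} fails in that generality, as the Hopf surfaces of \cite{NW} show.

\section{Questions}

1. Can extremal discs also replace the appeal to \cite{GHS}? One would have to produce a rational curve in $X$ which meets a very general fibre of $q$ without lying in it. Step~3 sees only the determinant of $g^*T_Y$, and does not control the direction of the variation.

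2. Can a functional without an area term recover the sharp degree bound of \cite{LSWZ}?

\end{document}
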